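# The largest $t$-intersecting families with $t$-covering number at least $t+2$, for all $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao, Liu and Wang determined the largest $t$-intersecting families in $\binom{[n]}k$ with $t$-covering number at least $t+2$, assuming $k\ge t+3$ and $n\ge\binom{t+3}2(k-t+1)^4$. We determine the maximum size and all extremal families for every $t\ge2$, $k\ge t+3$ and $n>2k-t$. In particular, their formula holds exactly when $n\ge(t+5)(k-t+1)/3$. The cases $t=1$ and $k=t+2$ were already known, so this completes the solution of the problem.

## 1. Introduction

A family $\mathcal F\subseteq\binom{[n]}k$ is *$t$-intersecting* if any two members share at least $t$ points. A *$t$-cover* is a set meeting every member in at least $t$ points, and $\tau_t(\mathcal F)$ is the least size of a $t$-cover. Let $f$ be the largest size of a $t$-intersecting family with $\tau_t\ge t+2$. We call such a family of size $f$ *extremal*.

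Throughout, $d=k-t\ge3$, $m=n-t$ and $n>2k-t$. We write $X+x$ and $X-x$ for adding and removing a point. The following three families are $t$-intersecting.

* $\mathcal H_1$: take disjoint sets $T,Y,Z$ of sizes $t,d+1,d$, a point $x\in T$, and distinct $y_1,y_2\in Y$. Put $\mathcal B_0=\{Y,Z+y_1,Z+y_2\}$. The members are the three sets $(T-x)\cup B$ with $B\in\mathcal B_0$, and all $k$-sets that contain $T$ and meet every $B\in\mathcal B_0$.
* $\mathcal H_2$: take disjoint sets $W,I$ of sizes $t+2,d$. The members are the $k$-sets $F$ such that $W\subseteq F$, or $|F\cap W|=t+1$ and $F\cap I\ne\emptyset$, or $|F\cap W|=t$ and $I\subseteq F$.
* $\mathcal H_3=\mathcal K_2$, where $\mathcal K_r=\{F:|F\cap[t+2r]|\ge t+r\}$.

Their sizes are
$$
\begin{aligned}
f_1&=\tbinom md-3\tbinom{m-d-1}d+\tbinom{m-d-2}d+\tbinom{m-2d-1}d+3,\\
f_2&=\tbinom{m-2}{d-2}+(t+2)\left(\tbinom{m-2}{d-1}-\tbinom{m-d-2}{d-1}\right)+\tbinom{t+2}2,\\
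f_3&=\tbinom{t+4}2\tbinom{m-4}{d-2}+(t+4)\tbinom{m-4}{d-3}+\tbinom{m-4}{d-4}.
\end{aligned}
$$
Put $f^*=\max\{f_1,f_2,f_3\}$.

**Previous results.** For $t=1$, Frankl [3] proved $f=f_1$ for large $n$. This was extended to all $n>2k$ by Frankl and Wang, for $k\ge7$ in [6] and for $k=4,5,6$ in [7], and by Kupavskii [9] for $k\ge100$. Zhang [13] proved uniqueness in this whole range and found the second largest size. Frankl [4] settled the case $k=t+2$.

For $t\ge2$ and $k\ge t+3$, the best result we know of is that of Yao, Liu and Wang [12]. It says that if $n\ge\binom{t+3}2(d+1)^4$, then $f=f^*$ and every extremal family is a copy of some $\mathcal H_i$. We remove the assumption on $n$.

**Theorem 1.** *Let $t\ge2$, $k\ge t+3$ and $n>2k-t$.*

*(a) If $n>(t+5)(d+1)/3$, then $f=f^*$, and every extremal family is a copy of $\mathcal H_1$, $\mathcal H_2$ or $\mathcal H_3$.*

*(b) If $n\le(t+5)(d+1)/3$, then $f=\max_{2\le r\le d}|\mathcal K_r|$, and every extremal family is a copy of one of these $\mathcal K_r$. Here $f=f^*$ if $n=(t+5)(d+1)/3$, and $f>f^*$ otherwise.*

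For small $n$ this follows from the complete intersection theorem of Ahlswede and Khachatrian [2]. For $t\ge2$ and $n>2k-t$, it says that the largest $t$-intersecting families are the copies of those $\mathcal K_r$, $0\le r\le d$, for which
$$(d+1)\left(2+\tfrac{t-1}{r+1}\right)\le n\le(d+1)\left(2+\tfrac{t-1}r\right).$$
(There is no upper bound when $r=0$.) We have $\tau_t(\mathcal K_r)=t+r$, since $[t+r]$ is a $t$-cover and $\binom{[k+r]}k\subseteq\mathcal K_r$. Each $\mathcal H_i$ has a $t$-cover of size $t+2$. This proves Theorem 1 for $n\le(t+3)(d+1)/2$.

The new part of the theorem is the entire remaining range. From now on we assume
$$t\ge2,\qquad d\ge3,\qquad n>(t+3)(d+1)/2. \tag{1}$$

**Methods.** We combine the generating set method of Ahlswede and Khachatrian [1, 2] with the "shifting ad extremis" of Frankl and Wang [5, 6]. Shifting is obstructed by the covering condition, so it only orders the points partially. The key step (Proposition 8) uses the minimal points of this order to show that a shifted-as-far-as-possible extremal family either depends on at most $k+2$ points or has a complete bipartite system of minimum covers. The counting uses biregular graphs and the Kruskal–Katona theorem, in the spirit of [9, 10].

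## 2. Preliminaries

### 2.1 Numerical facts

Put $u=m-d-3$. By (1), $u>(3d-5)/2$. Hence $u\ge d$, and $u\ge d+1$ if $d\ge5$. In particular $n\ge2k-t+3$.

Let $a_j=\binom{m-j}{d-2}$. The number of $(d-1)$-subsets of an $(m-j)$-set that meet a given $\ell$-subset is $a_{j+1}+\dots+a_{j+\ell}$. We count $d$-sets by sorting them by their least element and applying this rule. Define
$$\alpha_j=a_{j+1}+\dots+a_{d+2},\qquad r_j=a_{j+1}+\dots+a_{j+d},\qquad \alpha=\alpha_2=r_2,\qquad b=a_{d+3},$$
$$\theta=\alpha_1+\alpha_2,\qquad L=\sum_{j=3}^{d+1}r_j,\qquad R=\sum_{j=3}^{d+1}(r_j-\alpha_j),\qquad\lambda=L/\alpha.$$
Counting in this way gives
$$f_1=\theta+L+3,\qquad f_2=\theta+t\alpha+\tbinom{t+2}2 .$$
For $d=3$ we have $f_3=\binom{t+4}2(m-4)+t+4$ and $f_3-f_2=\frac12(t+2)(t-1)(m-5)>0$.

**Lemma 2.**

1. *$\lambda<d-1$ and $\lambda\le(u+2)/d$.*
2. *$b\ge u$, $a_{d+4}\ge u-1$ and $R\ge(d-1)b+a_{d+4}$. If $d\ge4$, then $b\ge\binom u2$ and $b+a_{d+4}\ge(u-1)^2$.*
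3. *If $f_1=f^*$, then $d\ge4$ and $m\ge3d+2$.*
4. *Let $w=\lambda$ or $w=\max\{\lambda,2\}$. If $0\le y\le\alpha$ and $x+wy<w\alpha+3$, then $\theta+x+ty<f^*$.*

*Proof.* For part 1, note that $r_j<r_2$ for $j\ge3$, and that
$$L\le\sum_{j=3}^{d+1}\tbinom{m-j}{d-1}=\tbinom{m-2}d-\tbinom{m-d-1}d=\tfrac{u+2}d\,\alpha .$$
Part 2 follows from $b=\binom u{d-2}$, $a_{d+4}=\binom{u-1}{d-2}$ and $r_j-\alpha_j=a_{d+3}+\dots+a_{d+j}$. In part 3, $f_1\ge f_2$ gives $\lambda>2$, and we apply part 1. In part 4, if $t\ge w$ then $x+ty<t\alpha+3$. If $t<w$, then $w=\lambda$ and $x+ty<L+3$. ∎

### 2.2 Covers and shifting

By a *cover* we mean a $t$-cover of size at most $k$. We use two elementary facts.

**(C1)** If $|E|,|G|\le k$ and $|E\cap G|<t$, then some $k$-superset of $E$ meets $G$ in fewer than $t$ points. This holds because $n>2k-t$.

**(C2)** Let $|M|=k+2$. Any family containing $\binom Mk$ has $\tau_t\ge t+2$. If all members of a $t$-intersecting family $\mathcal F$ have at least $t+2$ points in $M$, then $\mathcal F\cup\binom Mk$ is $t$-intersecting, and so $|\mathcal F|\le f$.

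By (C2), $\mathcal H_2$ and $\mathcal H_3$ have $\tau_t\ge t+2$. By (C1), a cover of $\mathcal H_1$ of size $t+1$ would meet every $T+y+z$ ($y\in Y$, $z\in Z$) in at least $t$ points, and so would contain $T$. This is impossible, as $\mathcal B_0$ has no common point. Thus **every extremal family has size at least $f^*$**. Every extremal family is also a maximal $t$-intersecting family.

Let $\mathcal F$ be a maximal $t$-intersecting family. By (C1), a set of size at most $k$ is a cover if and only if all its $k$-supersets belong to $\mathcal F$. Also by (C1), any two covers share at least $t$ points. The *support* $S$ of $\mathcal F$ is the union of its inclusion-minimal covers. For every $F\in\mathcal F$, the *trace* $F\cap S$ is a cover.

Say that $i$ *dominates* $j$, written $i\succeq j$, if $F-j+i\in\mathcal F$ whenever $F\in\mathcal F$, $j\in F$ and $i\notin F$. This relation is transitive. If $i\succeq j$, replacing $j$ by $i$ also takes covers to covers. A point outside $S$ is dominated by every point and dominates no point of $S$. Strict domination implies strictly larger degree.

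The shift $S_{ij}$ replaces each member $F$ with $j\in F$, $i\notin F$ by $F-j+i$, unless that set is already a member. It preserves size and $t$-intersection, and $S_{ij}\mathcal F\cong S_{ji}\mathcal F$.

Call an extremal family $\mathcal F$ *stable* if $\tau_t(S_{ij}\mathcal F)\le t+1$ for every incomparable pair $i,j$. If $i,j$ are incomparable and $\deg i\ge\deg j$, then $S_{ij}$ increases the sum of the squared degrees. Hence every extremal family can be turned into a stable one by a sequence of shifts passing only through extremal families.

A $t$-set $T$ is a *near-kernel* of $\mathcal F$ if $|F\cap T|\ge t-1$ for all $F\in\mathcal F$.

**Lemma 3.** *Let $i,j$ be incomparable in a stable family. There is a near-kernel $T$, avoiding $i$ and $j$, with the following properties. Every member not containing $T$ meets $\{i,j\}$, and no two such members differ just by exchanging $i$ and $j$. In particular, $T+i+j$ is a cover.*

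*Proof.* Let $U$ be a cover of $S_{ij}\mathcal F$ of size $t+1$. It is not a cover of $\mathcal F$, so $i\in U$ and $j\notin U$. Put $T=U-i$. The image under $S_{ij}$ of a member not containing $T$ must contain $i$ and $t-1$ points of $T$. All the claims follow. ∎

### 2.3 Cross-intersecting families

Two families are *cross-intersecting* if every member of one meets every member of the other. We use two theorems of Hilton and Milner [8].

**(HM1)** Let $N>2e$. An intersecting family in $\binom{[N]}e$ with no common point has at most $\binom{N-1}{e-1}-\binom{N-e-1}{e-1}+1$ members. For $e\ge4$, equality requires a point lying in all members but one.

**(HM2)** Let $N\ge2e$. Two nonempty cross-intersecting families in $\binom{[N]}e$ have total size at most $\binom Ne-\binom{N-e}e+1$.

Put $\beta=\binom{m-5}{d-3}$ and $\rho=u/(d-2)$. By Lemma 2, $\max\{1,\lambda\}<\rho\le b$.

**Lemma 4.** *Let $\mathcal E$ be a family of $(u+1)$-sets with $1\le|\mathcal E|\le\beta$. Then at least $\binom{u+1}{d-1}+\rho(|\mathcal E|-1)$ sets of size $d-1$ lie in members of $\mathcal E$.*

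*Proof.* For $d=3$ we have $\beta=1$ and the claim is trivial, so let $d\ge4$. Put $\psi(x)=\binom x{u+1}$ and $\phi(x)=\binom x{d-1}$. Write $|\mathcal E|=\psi(x)$ with $u+1\le x\le m-5$. By Lovász's form of the Kruskal–Katona theorem [11], the number in question is at least $\phi(x)$.

Write $\psi=\phi\chi$. Then $d\psi/d\phi=\chi+\chi'\phi/\phi'$, and each of $\chi$, $\chi'$, $\phi/\phi'$ is positive and increasing for $x\ge u+1$. So $\phi$ is a concave function of $\psi$. It therefore lies above its chord over $[u+1,m-5]$, whose slope is
$$\sum_{i=u+1}^{m-6}\tbinom i{d-2}\Big/\sum_{i=u+1}^{m-6}\tbinom iu .$$
The ratio $\binom i{d-2}/\binom iu$ decreases in $i$ and equals $\rho$ at $i=m-6$. So the slope is at least $\rho$. ∎

**Lemma 5.** *Let $(q,e)$ be one of $(d-1,d-2)$, $(d,d-1)$, $(d+1,d-1)$. Put $i_0=q-d+1$, and let $w>0$. Let $J\subseteq\Omega$ with $|J|=q$ and $\ell=|\Omega\setminus J|\ge d$. Let $\mathcal Q\subseteq\binom\Omega d$ and $\mathcal P\subseteq\binom\Omega e$ be cross-intersecting. Suppose that:*

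* *members of $\mathcal Q$ have at least $2$ points in $J$, and members of $\mathcal P$ have at least $i_0$;*
* *$\mathcal P$ is closed under replacing a point outside $J$ by a point of $J$.*

*For $i_0\le i\le q-2$, let $\eta_i$ be the proportion of members of $\mathcal P$ among the $e$-sets with exactly $i$ points in $J$. Put $\eta_{i_0-1}=0$ and $\eta_{q-1}=1$. For $i_0\le i\le q-1$, put*
$$\Phi_i=\left|\left\{Q\in\tbinom\Omega d:|Q\cap J|\ge q+1-i\right\}\right|+w\left|\left\{E\in\tbinom\Omega e:|E\cap J|\ge i\right\}\right|.$$
*Then the $\eta_i$ are nondecreasing, and*
$$|\mathcal Q|+w|\mathcal P|\le\sum_{i=i_0}^{q-1}(\eta_i-\eta_{i-1})\Phi_i .$$
*Moreover, $\Phi_i<\max\{\Phi_h,\Phi_j\}$ whenever $h<i<j$.*

*Proof.* Sort sets into layers by their number of points in $J$. The replacement graph between consecutive layers of $e$-sets is biregular, so $\eta_i\le\eta_{i+1}$.

Let $i_0\le i\le q-2$. The disjointness graph between layer $i$ of the $e$-sets and layer $q-i$ of the $d$-sets is biregular. It has edges, because $d+e-q<\ell$. So $\mathcal Q$ has density at most $1-\eta_i$ in layer $q-i$. Summing over the layers gives the inequality.

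Finally,
$$\Phi_{i+1}-\Phi_i=\tbinom qi\left[\tbinom\ell{d-q+i}-w\tbinom\ell{e-i}\right].$$
The ratio $\binom\ell{d-q+i}/\binom\ell{e-i}$ strictly increases in $i$, again because $d+e-q<\ell$. So once a difference is nonnegative, all later ones are positive. ∎

## 3. An exchange lemma

Part (a) below is the argument of [2]. We observe that it needs only one point dominated by the whole support.

**Lemma 6.** *Let $\mathcal F$ be a maximal $t$-intersecting family whose support $S$ has size $\sigma\ge t+5$. Suppose that $s\in S$ is dominated by every point of $S$.*

*(a) There is a $t$-intersecting family $\mathcal F'\subseteq\binom{[n]}k$ with $|\mathcal F'|>|\mathcal F|$ which contains all $k$-supersets of all covers of $\mathcal F$ that avoid $s$.*

*(b) Suppose also that $S\subseteq M$ with $|M|=k+2$. Suppose that every minimal cover containing $s$ has size at least $t+2$, and at least $t+3$ if $S=M$. Then $\mathcal F'$ can be chosen so that every member of $\mathcal F'\setminus\mathcal F$ has at least $t+2$ points in $M$.*

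*Proof.* Let $\mathcal J$ be the family of subsets of $S$ that contain a cover. It is $t$-intersecting, and $F\in\mathcal F$ if and only if $F\cap S\in\mathcal J$. Put
$$\mathcal E_p=\{E\in\mathcal J:|E|=p,\ s\in E,\ E-s\notin\mathcal J\}.$$
Call a pair $E,E'\in\mathcal J$ *tight* if $s\in E\cap E'$ and $|E\cap E'|=t$. For a tight pair we have $E\cup E'=S$, since otherwise we could replace $s$ in $E$ by a point of $S$ outside $E\cup E'$. Hence $E\in\mathcal E_p$ and $E'\in\mathcal E_q$ with $p+q=\sigma+t$.

A minimal cover containing $s$ forms a tight pair with the trace of some member. So we can fix $p\le q\le k$ with $p+q=\sigma+t$ and $\mathcal E_p,\mathcal E_q\ne\emptyset$. Put $\nu=n-\sigma$. Then $\nu\ge(k-p)+(k-q)+3$. We will delete only members with traces in $\mathcal E_p\cup\mathcal E_q$, and these contain no cover avoiding $s$.

Suppose first that $p<q$. Delete the members with trace in $\mathcal E_q$, and add all $k$-sets with trace $E-s$, where $E\in\mathcal E_p$. By the description of tight pairs, the result is $t$-intersecting. The same holds with $p$ and $q$ interchanged. The two changes in size are
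$$|\mathcal E_p|\tbinom\nu{k-p+1}-|\mathcal E_q|\tbinom\nu{k-q}\qquad\text{and}\qquad|\mathcal E_q|\tbinom\nu{k-q+1}-|\mathcal E_p|\tbinom\nu{k-p}. \tag{2}$$
One of them is positive, since $(\nu-k+p)(\nu-k+q)>(k-q+1)(k-p+1)$.

Suppose next that $p=q=t+r$, so that $\sigma=t+2r$ and $r\ge3$. Some $i\in S-s$ is avoided by at least $r|\mathcal E_p|/(\sigma-1)$ sets of $\mathcal E_p$. Delete the members whose trace is in $\mathcal E_p$ and contains $i$. Add all $k$-sets with trace $E-s$, where $i\notin E\in\mathcal E_p$. The result is $t$-intersecting, and the size changes by at least
$$|\mathcal E_p|\left(\tfrac r{\sigma-1}\tbinom{\nu+1}{k-p+1}-\tbinom\nu{k-p}\right).$$
This is positive exactly when $rn>(t+2r-1)(d+1)$, which follows from (1). This proves (a).

The same operations prove (b) if $p\ge t+3$. Otherwise $p=t+2<q$ and $S\ne M$. If the second number in (2) is positive, use the corresponding operation.

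If it is not, choose $s^+\in M\setminus S$. Delete the members $F$ with $F\cap(S+s^+)\in\mathcal E_q$. Add all $k$-sets $F$ with $F\cap(S+s^+)=E-s+s^+$ for some $E\in\mathcal E_p$. The result is $t$-intersecting, because the surviving members with trace in $\mathcal E_q$ contain $s^+$. The change in size is
$$\frac{\nu-k+p}\nu\,|\mathcal E_p|\tbinom\nu{k-p}-\frac{k-q+1}\nu\,|\mathcal E_q|\tbinom\nu{k-q+1}>0. \qquad∎$$

## 4. Small support

**Proposition 7.** *A stable family $\mathcal F$ with $|S|\le k+2$ is a copy of $\mathcal H_2$ or $\mathcal H_3$.*

*Proof.* Every member has at least $t+2$ points in $S$. By (C2), $\binom Mk\subseteq\mathcal F$ for every $(k+2)$-set $M\supseteq S$. Every shift of $\mathcal F$ then contains a copy of $\binom Mk$, so by stability all points are comparable.

Relabel so that $1\succeq2\succeq\dots\succeq n$. Then $S=[\sigma]$, and we take $M=[k+2]$. If $\sigma\le t+4$, then $\mathcal F\subseteq\mathcal H_3$ and we are done.

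Otherwise, Lemma 6(b) and (C2) show that $\sigma=k+2$ and that some cover of size $t+2$ contains $k+2$. Put $U=[t+1]$. By domination, $U+j$ is a cover for every $j\in M\setminus U$. So the members with fewer than $t$ points in $U$ are exactly the sets $M\setminus X$ with $X\in\binom U2$.

**An auxiliary family.** Form $\mathcal G$ from $\mathcal F$ by deleting these $\binom{t+1}2$ sets and adding all $k$-sets $F$ with $F\cap M=U$. Then $\mathcal G$ is $t$-intersecting, satisfies $1\succeq\dots\succeq n$, and contains all $k$-supersets of $U$.

Let $E\not\supseteq U$ be a cover of $\mathcal G$. By (C1), $|E\cap U|=t$. Comparing $E$ with the members $M-i-j$, where $i\in U$ and $j\in M\setminus U$, shows that $E$ has at least two points in $M\setminus U$. Hence $E$ is also a cover of $\mathcal F$. It follows that $\mathcal G$ is maximal. For $G\in\mathcal G$, the set $G\cap M$ is a cover of $\mathcal G$, so the support of $\mathcal G$ is an initial segment $[\sigma']\subseteq M$.

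Suppose that $\sigma'\le t+4$. Then every member of $\mathcal F$ with exactly $t$ points in $U$ contains at least two of $t+2,t+3,t+4$. Thus
$$|\mathcal F|\le\alpha_1+\tbinom{t+1}2+(t+1)h,$$
where $h$ is the number of $d$-subsets of an $(m-1)$-set containing at least two of three given points. By (HM1), $h\le\alpha+1$, strictly if $d\ge4$. So $|\mathcal F|<f_2$ if $d\ge4$, and $|\mathcal F|\le f_2<f_3$ if $d=3$. Both are impossible, so $\sigma'\ge t+5$.

Suppose that the hypothesis of Lemma 6(b) holds for $\mathcal G$ with $s=\sigma'$. We obtain a larger family $\mathcal G'$, which still contains all $k$-supersets of $U$ and hence none of the sets $M\setminus X$. Delete from $\mathcal G'$ the sets $F$ with $F\cap M=U$, and restore the sets $M\setminus X$. The result is larger than $\mathcal F$, contrary to (C2).

So some minimal cover of $\mathcal G$ of size $t+2$ contains $k+2$. It has exactly $t$ points in $U$, and it is a cover of $\mathcal F$. Put $T=[t]$, $W=[t+2]$ and $I=M\setminus W$. By domination, $W$ and all sets $T+i+j$ with $i\in W\setminus T$ and $j\in I$ are covers of $\mathcal F$.

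**Counting.** At most $\theta$ members contain $T$ and meet $W\setminus T$. A member with $|F\cap W|=t$ and $F\cap W\ne T$ must contain $I$, so there are at most $\binom{t+2}2-1$ of these. Put
$$\mathcal Q=\{F\setminus W:F\in\mathcal F,\ F\cap W=T\},\qquad \mathcal P=\{F\setminus W:F\in\mathcal F,\ F\cap W=W-x\text{ for some }x\in T\}.$$
Then
$$|\mathcal F|\le\theta+\tbinom{t+2}2-1+|\mathcal Q|+t|\mathcal P|. \tag{3}$$
Lemma 5 applies with $J=I$ and $w=t$. Here $\Phi_1=t\alpha+1$ and $\Phi_{d-1}=L-R+td$. Substituting $\Phi_1$ for $|\mathcal Q|+t|\mathcal P|$ in (3) gives exactly $f_2$. Substituting $\Phi_{d-1}$ gives less than $f^*$, as we now check using $R\ge2u>\lambda d$.

* If $t\ge\lambda$, then $\Phi_{d-1}<\lambda(\alpha-d)+td\le t\alpha$.
* If $t<\lambda$, then $t\le d-2$ and $\binom{t+2}2\le td<u+2$. So $\Phi_{d-1}+\binom{t+2}2-1<L+3$.

By Lemma 5, every $\Phi_i$ with $i>1$ therefore gives less than $f^*$. Since $|\mathcal F|\ge f^*$, we must have $\eta_1=\dots=\eta_{d-2}=1$. This forces $\mathcal Q\subseteq\{I\}$. Thus $\mathcal F\subseteq\mathcal H_2$, and equality holds by maximality. ∎

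## 5. The structure of families with large support

**Proposition 8.** *Let $\mathcal F$ be stable with $|S|\ge k+3$. There is a partition $S=T\cup Y\cup Z$, with $|T|=t$ and $Y,Z\ne\emptyset$, such that $T+y+z$ is a cover for all $y\in Y$ and $z\in Z$.*

*Proof.* **Step 1. No point $s\in S$ is dominated by all of $S$.** Suppose that $s$ is such a point, and let $U$ be any $(t+1)$-set. Since $U$ is not a cover, some minimal cover $E$ avoids a pair $X\subseteq U$. If $s\in E$, replace it by a point of $S\setminus(E\cup X)$, which exists because $|S|\ge k+3$. Extend the resulting cover to a member avoiding $X$ and $s$.

This member belongs to the family $\mathcal F'$ of Lemma 6(a). Hence $\tau_t(\mathcal F')\ge t+2$, contradicting extremality.

**Step 2. A sufficient condition.** Call $s\in S$ *minimal* if it strictly dominates no point of $S$. For a minimal $s$, let $N$ be the set of points of $S$ that do not dominate $s$. Then $N\neq\emptyset$ by Step 1, and every $v\in N$ is incomparable with $s$.

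For $v\in N$, let $T_v$ be the near-kernel given by Lemma 3 for the pair $v,s$, and put $U_v=T_v+v$. The cover $U_v+s$ has size $t+2$, so it lies in $S$. We claim that it suffices to find a minimal $s$ with
$$|U_v\cap U_{v'}|\ge t\quad\text{for all }v,v'\in N. \tag{4}$$

Indeed, $(t+1)$-sets satisfying (4) either contain a common $t$-set or lie in a common $(t+2)$-set. In both cases their union can be written as a disjoint union $T\cup Y$, where $|T|=t$ and every $T+y$ with $y\in Y$ is one of the $U_v$. The set $Z=S\setminus(T\cup Y)$ contains $s$, and all its points dominate $s$. So every $T+y+z$ is a cover.

**Step 3. The case where there is a clique.** A *clique* is a $(k+1)$-set $K$ with $\binom Kk\subseteq\mathcal F$. Equivalently, $K$ meets every member in at least $t+1$ points. Suppose that a clique exists, and choose one with the largest degree sum. Then no point outside $K$ strictly dominates a point of $K$, since exchanging the two would give a better clique.

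Let $i,j,T$ be as in Lemma 3. Every $k$-subset of $K$ has at least $t-1\ge1$ points in $T$, and this forces $T\subseteq K$. The member $K-x$, with $x\in T$, then shows that $K$ meets $\{i,j\}$. Hence any two points outside $K$ are comparable.

Let $s$ be a least point of $S\setminus K$, and let $s'$ be another point of $S\setminus K$. Then $s$ is minimal, and all the sets $U_v$ lie in $K$. Both $U_v+s$ and $U_{v'}+s'$ are covers, so (4) holds.

**Step 4. The case where there is no clique.** Choose $s\in S$ of least degree. It is minimal. Suppose that (4) fails for $v,v'$. Then $T_0=U_v\cap U_{v'}$ has size $t-1$.

The cover $U_{v'}+s$ extends to a member avoiding both points of $U_v\setminus T_0$. Since $T_v$ is a near-kernel, one of these two points is $v$. The same applies to $v'$. So $T_v=T_0+x$ and $T_{v'}=T_0+x'$, where $V=\{x,v,x',v'\}$ consists of four distinct points of $S\setminus(T_0+s)$.

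*Every member contains $T_0$.* A member missing a point $c\in T_0$ contains $T_0-c+x+x'$. Suppose that such members exist. There are two possibilities.

* All of them contain $s$. Take one, say $F$, missing $c$. Then $F+c$ is a clique. Indeed, a member containing $c$ meets it in at least $t+1$ points, and a member missing $c$ contains $T_0-c+x+x'+s$.
* Some member $F$ misses both $c\in T_0$ and $s$. Then $V\subseteq F$. Choose $j\in F\setminus(T_0\cup V)$ and put $K=F+c+s-j$. A member containing $c$ and $s$ meets $K$ in at least $t+1$ points. Every other member has at least $t+1$ points in $(T_0\cup V)+s\subseteq K$. So $K$ is a clique.

Both contradict the absence of cliques.

Now remove $T_0$ from all members. We obtain an intersecting family $\mathcal G$ of $(d+1)$-sets on $m+1$ points. Every pair of points is avoided by some member, so every pair lies in at most $\alpha_1$ members. For $X\subseteq V$, let $g(X)$ be the number of $G\in\mathcal G$ with $G\cap(V+s)=X$.

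A member avoiding $s$ meets both $\{x,v\}$ and $\{x',v'\}$. Also $g(vx'v')=0$: replacing $v$ by $s$ in such a member would give another member, contrary to Lemma 3. Likewise $g(xvv')=0$. So $g$ can be nonzero only on
$$xx',\quad vv',\quad xv',\quad vx',\quad xx'v,\quad xx'v',\quad V.$$

*At most $2\alpha$ members avoid $s$.* As in [7], we group complementary pairs. If $X$ is one of the four listed pairs and $g(X),g(V\setminus X)>0$, then (HM2) gives
$$g(X)+g(V\setminus X)\le\alpha_4+b+1. \tag{5}$$

Suppose first that every member has at least two points in $V+s$. A member avoiding $X$ then shows that $g(X)\le\alpha_4+b$, so (5) always holds. The number of members avoiding $s$ is at most
$$2(\alpha_4+b+1)+2a_4+(a_3-a_4)\le2\alpha,$$
since $a_3>a_4>b$.

Otherwise there is a member $D+s$ with $D\cap V=\emptyset$ and $|D|=d$. Let $h_i$ be the number of $i$-sets outside $V+s$ that meet $D$. Then $\alpha=h_{d-1}+2h_{d-2}+h_{d-3}$ and $h_{d-1}\ge\alpha_4+b+1$. Every member avoiding $s$ meets $D$. Together with (5), this bounds their number by $2h_{d-1}+2h_{d-2}+h_{d-3}\le2\alpha$.

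*Some point of $V$ has degree at most $\theta$.* Suppose that $g(xx')>0$, and let $\{x,x'\}\cup D$ be a member it counts. Consider the members that contain $v$ and avoid $x'$. By Lemma 3, each of them contains $s$ or $v'$, and replacing $v'$ by $s$ in those that avoid $s$ is an injective map. The resulting sets contain $v$ and $s$, avoid $x'$, and meet the $d$-set $D+x$. There are at most $\alpha$ such sets, so $\deg v\le\alpha_1+\alpha=\theta$.

If $g(vx')>0$, the same argument with $x$ and $v$ interchanged gives $\deg x\le\theta$. If $g(xx')=g(vx')=0$, then $\deg x'\le\alpha_1+a_3+a_4\le\theta$.

By the choice of $s$, we get $\deg s\le\theta$. Hence $|\mathcal F|\le\theta+2\alpha<f_2$, a contradiction. So (4) holds. ∎

## 6. Counting when the support is large

Let $\mathcal F$ be extremal with a near-kernel $T$. Put
$$\mathcal A=\{F\setminus T:F\in\mathcal F,\ T\subseteq F\},\qquad\mathcal B=\{F\setminus T:F\in\mathcal F,\ T\not\subseteq F\}.$$
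These are cross-intersecting families of $d$-sets and $(d+1)$-sets on $m$ points. The family $\mathcal B$ is intersecting. Every point outside $T$ is avoided by some member of $\mathcal B$, because $\tau_t(\mathcal F)\ge t+2$.

The *multiplicity* of $B\in\mathcal B$ is the number of $x\in T$ with $(T-x)\cup B\in\mathcal F$. It is at most $t$. If $|B\cap B'|=1$, then $B$ and $B'$ both have multiplicity one, with the same $x$.

**Proposition 9.** *In this setting, let $C\in\mathcal B$ have the largest multiplicity. If each point of $C$ is avoided by at most $\beta$ members of $\mathcal B$, then $\mathcal F$ is a copy of $\mathcal H_1$.*

*Proof.* Choose $B'\in\mathcal B$ so that $D=B'\cap C$ has the least possible size. Then $\emptyset\ne D\ne C$. Label the points outside $T$ by $[m]$, with $C=[d+1]$. List first one point of $D$, then $C\setminus D$, and then the rest of $D$.

Every $j\in C-1$ is avoided by a member of $\mathcal B$ that meets $[j-1]$. For $j\notin D$, take $B'$. For $j\in D$, any member avoiding $j$ meets $C\setminus D$, by the choice of $D$.

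For $j\in C$, let $\mathcal A_j$ consist of the members of $\mathcal A$ with least element $j$. Let $\mathcal B_j$ consist of the members of $\mathcal B$ that contain $[j-1]$ and avoid $j$. These families partition $\mathcal A$ and $\mathcal B\setminus\{C\}$. We have $\mathcal B_1\ne\emptyset$, and the previous paragraph gives $|\mathcal A_j|\le r_j$ for $j\ge2$.

Let $0<w<\rho$. If $\mathcal B_j\ne\emptyset$, apply Lemma 4 to the $(u+1)$-sets $\{j+1,\dots,m\}\setminus B$ with $B\in\mathcal B_j$. This gives $|\mathcal A_j|\le\alpha_j-\rho(|\mathcal B_j|-1)$. Hence
$$|\mathcal A_j|+w|\mathcal B_j|\le\alpha_j+w,$$
with strict inequality if $|\mathcal B_j|>1$. For $j\ge3$ we have $\alpha_j+w<\alpha_j+b\le r_j$. Summing over $j$ and including $C$,
$$|\mathcal A|+w|\mathcal B|\le\theta+L+3w. \tag{6}$$

If $|D|\ge2$, we may subtract $a_{2d+1}$ from the right side of (6). Indeed, a member avoiding $d+1$ then has at most $d-1$ points outside $C$, so $|\mathcal A_{d+1}|\le r_{d+1}-a_{2d+1}$. Also $\alpha_{d+1}+b\le r_{d+1}-a_{2d+1}$.

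Suppose that $C$ has multiplicity at least two. Then $|D|\ge2$, and we reach a contradiction in each of two cases.

* If $t\le\lambda$, then $d\ge4$ and $m-2d-1\ge(t-1)d$ by Lemma 2. So $a_{2d+1}\ge(t-1)d>3(t-1)$. Taking $w=t$ gives $|\mathcal F|<f_1$.
* If $t>\lambda$, note that $|\mathcal B|\le4\beta+\binom{m-4}{d-3}\le2a_4+(a_3-a_4)\le\alpha$. Taking $w=\lambda$ gives
$$|\mathcal F|\le\theta+L+3\lambda+(t-\lambda)\alpha<f_2,$$
because $3\lambda<3t\le\binom{t+2}2$.

So all multiplicities equal one. Then (6) with $w=1$ gives $|\mathcal F|\le f_1$. Equality must hold, so $f_1=f^*$ and $m\ge3d+2$. Equality also forces $|\mathcal B|=3$, $D=\{1\}$, and $|\mathcal A_j|=r_j$ for all $j\ge2$.

Write $\mathcal B=\{C,B',B''\}$, where $1\notin B''$, and put $Z=B'-1$. For $j\ge2$, the family $\mathcal A_j$ consists of all $d$-sets with least element $j$ that meet $Z$.

If $B''$ avoids some $j\in C-1$, then $Z\subseteq B''$, since otherwise some member of $\mathcal A_j$ would avoid $B''$. In that case $B''=Z+j'$ with $j'\in C$. If instead $B''\supseteq C-1$, then $B''=(C-1)+z$ with $z\in Z$.

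In both cases $\mathcal B$ is a copy of $\mathcal B_0$. One of its members meets each of the other two in exactly one point, so all three use the same $x\in T$. Thus $\mathcal F$ is a copy of $\mathcal H_1$. ∎

**Proposition 10.** *A stable family $\mathcal F$ with $|S|\ge k+3$ is a copy of $\mathcal H_1$.*

*Proof.* Take $T,Y,Z$ from Proposition 8, with $|Y|\ge|Z|$. Since $|Y|+|Z|\ge d+3$, the covers $T+y+z$ show that $T$ is a near-kernel, and that each $B\in\mathcal B$ contains exactly one of $Y$ and $Z$. Both kinds occur, because $\mathcal B$ has no common point. Hence $|Y|\le d+1$ and $|Z|\ge2$.

Points outside $S$ can be replaced freely, so some $C\subseteq Y\cup Z$ has the largest multiplicity. If $|Z|\ge4$, the members of $\mathcal B$ avoiding a given point of $C$ all contain four fixed points. There are at most $\beta$ of them, and Proposition 9 applies.

For the remaining cases put
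$$\mathcal Q=\{A\in\mathcal A:A\cap Z=\emptyset\},\qquad\mathcal P=\{B\setminus Z:Z\subseteq B\in\mathcal B\}.$$
These families are cross-intersecting, and each point of $Y$ is avoided by a member of $\mathcal P$.

**Case 1: $|Z|=3$.** Here $|Y|\in\{d,d+1\}$. If $|Y|=d+1$, then $Y\in\mathcal B$, and every $A\in\mathcal A$ meets $Y$. If $|Y|=d$, then $\mathcal B$ contains between $2$ and $m-d$ supersets of $Y$. (There are at least two, since the extra point either lies outside $S$ or is avoided by another such superset.) So at most $a_{d+2}$ members of $\mathcal A$ avoid $Y$.

Counting the $d$-sets that meet both $Y$ and $Z$, we obtain
$$|\mathcal F|\le\theta+r_3+\varepsilon+tc+|\mathcal Q|+t|\mathcal P|, \tag{7}$$
where $(\varepsilon,c)=(b+a_{d+4},1)$ if $|Y|=d+1$, and $(\varepsilon,c)=(0,m-d)$ if $|Y|=d$.

Let $d=3$. Then $\mathcal P$ likewise consists of between $2$ and $m-3$ singletons, so $|\mathcal Q|\le m-5$. The right side of (7) is at most $13m-59+t(m-2)$ or $11m-46+2t(m-3)$. For $t=2$, both are less than $f_3=15m-54$. For fixed $m$, $f_3$ grows faster in $t$ than either. So $d\ge4$.

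In particular $|Y|\ge4$, and each point of $Z$ is avoided by at most $\beta$ members of $\mathcal B$.

*Suppose that some $i,j\in Y$ are incomparable.* Let $T'$ be given by Lemma 3. If $v\in T'\setminus T$, then some $T+y+z$ extends to a member avoiding $v,i,j$, contrary to that lemma. So $T'=T$.

Every member of $\mathcal B$ therefore meets $\{i,j\}$, and replacing $j$ by $i$ in those that avoid $i$ is injective. For $v\in Y\setminus\{i,j\}$, this maps the members avoiding $v$ to sets that contain $Z+i$ and avoid $v$. The members avoiding $i$ contain $Z+j$, and those avoiding $j$ contain $Z+i$. So each point of $Y$ is avoided by at most $\beta$ members, and Proposition 9 applies.

*Suppose that all points of $Y$ are comparable.* Let $J$ consist of the top $d-1$ points of $Y$. Some member of $\mathcal P$ avoids the top point, so domination gives $\binom J{d-2}\subseteq\mathcal P$. Hence every $Q\in\mathcal Q$ has at least two points in $J$. By Lemma 5,
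$$|\mathcal Q|+t|\mathcal P|\le\max\Big\{ta_3,\ \sum_{j=4}^{d+1}\alpha_j+t(d-1)\Big\}.$$

For the first term, note that $a_6>b>a_{d+4}$ and $a_5\ge m-d$. So $b+\varepsilon+2c\le a_4+a_5+a_6\le\alpha_3$. Therefore $r_3+\varepsilon\le2(\alpha_3-c)\le t(\alpha_3-c)$, and (7) is at most $\theta+t\alpha<f_2$.

For the second term, (7) equals $\theta+x+ty$ with
$$x\le L+\varepsilon-2(b+a_{d+4}),\qquad y=c+d-1\le\alpha .$$
Recall that $u\ge4$. If $c=1$, then $L-x\ge(u-1)^2\ge u+2\ge\lambda y$. If $c=m-d$, then
$$L-x\ge2(u-1)^2\ge\frac{(u+2)(u+6)}4\ge\frac{(u+2)(u+d+2)}d\ge\lambda y .$$
In both cases Lemma 2(4) gives $\theta+x+ty<f^*$. So $|\mathcal F|<f^*$, a contradiction.

**Case 2: $|Z|=2$.** Here $|Y|=d+1$ and $Y\in\mathcal B$. At most $\theta+b$ members of $\mathcal A$ meet $Z$. Every $Q\in\mathcal Q$ has at least two points in $Y$, since traces are covers. Every member of $\mathcal P$ meets $Y$. Among the $(d-1)$-sets outside $T\cup Z$, exactly $\alpha+b$ meet $Y$, and exactly $\alpha-db$ meet it at least twice.

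*Suppose that some member of $\mathcal P$ meets $Y$ in a single point $v$.* Traces share at least $t$ points, so every $Q\in\mathcal Q$ contains $v$. If $\mathcal Q\ne\emptyset$, apply (HM2) to $\{Q-v:Q\in\mathcal Q\}$ and the members of $\mathcal P$ avoiding $v$. This gives $|\mathcal Q|+|\mathcal P|\le a_3+\alpha_3+1$. So $|\mathcal Q|+|\mathcal P|\le\alpha+b$, whether or not $\mathcal Q$ is empty.

Only sets meeting $Y$ at least twice can have multiplicity above one. Therefore
$$|\mathcal F|\le\theta+b+t+(\alpha+b)+(t-1)(\alpha-db)\le\theta+t\alpha+t<f_2,$$
a contradiction.

*Suppose that every member of $\mathcal P$ meets $Y$ at least twice.* Apply Lemma 5 with $J=Y$ and $w=\max\{\lambda,2\}$. Note that $w\le u-1\le a_{d+4}$. We have
$$\Phi_d=L-R+db,\qquad\Phi_{d-1}=\Phi_d-\tbinom{d+1}2(b-w),\qquad\Phi_2=d+1+w(\alpha-db).$$
Put $\Psi_i=b+w+\Phi_i-w\alpha$. By Lemma 2, $\Psi_d\le2b$. Since $w\ge2$ and $b\ge d$, we also have $\Psi_2\le3-2(d-1)b$.

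Each point of $Y$ is avoided by a member of $\mathcal P$, and by domination we may take that member inside $Y$. So $\eta=\eta_{d-1}$ satisfies $\eta\binom{d+1}2\ge\lceil(d+1)/2\rceil$. In particular $\eta\ge1/d$. Lemma 5 gives
$$b+|\mathcal Q|+w(|\mathcal P|+1)-w\alpha\le(1-\eta)\Psi_d+\eta\max\{\Psi_2,\Psi_{d-1}\}.$$

If the maximum is $\Psi_2$, the right side is at most $2b-\eta(2db-3)\le1$. Otherwise $d\ge4$, so $b\ge\binom u2\ge3w$, and the right side is at most $2b-3(b-w)\le0$.

Now Lemma 2(4), with $x=b+|\mathcal Q|$ and $y=|\mathcal P|+1\le\alpha$, gives $|\mathcal F|\le\theta+x+ty<f^*$. This is a contradiction. ∎

Propositions 7 and 10 prove that $f=f^*$ under (1).

## 7. Undoing the shifts

Every extremal family can be shifted to a stable one through extremal families. So the next lemma completes the proof of Theorem 1. It is a version of the usual connectivity argument for reversing a shift.

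**Lemma 11.** *If $\mathcal F$ is extremal and $\mathcal H=S_{ij}\mathcal F$ is a copy of $\mathcal H_1$, $\mathcal H_2$ or $\mathcal H_3$, then $\mathcal F\cong\mathcal H$.*

*Proof.* Let $\mathcal D$ consist of the $(k-1)$-sets $D$ avoiding $i,j$ with $D+i\in\mathcal H$ and $D+j\notin\mathcal H$. For $D\in\mathcal D$, exactly one of $D+i$ and $D+j$ lies in $\mathcal F$. Call the added point the *colour* of $D$. On all other sets, $\mathcal F$ and $\mathcal H$ agree.

Two sets of $\mathcal D$ sharing only $t-1$ points have the same colour. Transposing $i$ and $j$ in $\mathcal F$ interchanges the colours.

Call the following covers of $\mathcal H$ *basic*:

* for $\mathcal H_1$, the sets $T+y+z$ with $y\in Y$, $z\in Z$;
* for $\mathcal H_2$, the set $W$ and the sets $W-x+v$ with $x\in W$, $v\in I$;
* for $\mathcal H_3$, the $(t+2)$-subsets of $[t+4]$.

Let $\mathcal V$ consist of the sets $V$ avoiding $i,j$ such that $V+i$ is a basic cover and $V+j$ is not a cover of $\mathcal H$. Basic covers not of the form $V+i$ with $V\in\mathcal V$ are automatically covers of $\mathcal F$.

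Each $V\in\mathcal V$ has a *witness*, meaning a set $D\in\mathcal D$ with $|D\cap V|=t-1$. If all witnesses of $V$ have colour $i$, then $V+i$ is a cover of $\mathcal F$.

*All witnesses of $V$ have the same colour.* Let $D,D'$ be witnesses with $|D\cup D'\cup V|\le n-d$. Choose a $(d-2)$-set $X$ avoiding this union and $i,j$. Then $V\cup X$ lies in $\mathcal D$ and meets each of $D,D'$ in $t-1$ points. So $D$ and $D'$ have the same colour.

For $\mathcal H_1$ this applies to any two witnesses, since $m\ge3d+2$ by Lemma 2(3). In $\mathcal H_2$ and $\mathcal H_3$, all points are comparable. We can therefore move $D\setminus V$, one point at a time, to the top $d$ points outside $V+i+j$. Each step is covered by the observation above, since $k+2\le n-d$. So are two witnesses that agree outside $V$. This proves the claim, and we call the common colour the colour of $V$.

Next, suppose that $V+i$ and $V'+i$ are basic covers avoiding $j$, with $|V\cap V'|=t-1$. Extend $V$ and $V'$ by disjoint $(d-2)$-sets avoiding $V\cup V'$ and $i,j$. This produces witnesses of $V'$ and $V$ that share $t-1$ points. Hence
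$$V,V'\in\mathcal V,\text{ and they have the same colour.} \tag{8}$$

**The families $\mathcal H_2$ and $\mathcal H_3$.** Let $S_0$ be $W\cup I$ or $[t+4]$, respectively. We show that all of $\mathcal V$ has one colour. If $\mathcal V\ne\emptyset$, then $i\in S_0$ and one of the following holds.

* $j\notin S_0$. Choose a $(k+2)$-set $M\supseteq S_0$ avoiding $j$. If $V,V'\in\mathcal V$ share a pair $X$, then $(M\setminus X)-i$ is a common witness. The family $\mathcal V$ is connected under the relation $|V\cap V'|=t$, and $t\ge2$.
* $\mathcal H=\mathcal H_2$, $i\in W$ and $j\in I$. Then $\mathcal V$ consists of the sets $W-i-x+v$ with $x\in W-i$ and $v\in I-j$. By (8), two of them have the same colour if they differ in both $x$ and $v$. This relation is connected, since $t+1\ge3$ and $d-1\ge2$.

We may thus assume that all basic covers are covers of $\mathcal F$. For $\mathcal H_3$, this gives $\mathcal F\subseteq\mathcal H$.

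For $\mathcal H_2$, it shows that every member of $\mathcal F$ either has at least $t+1$ points in $W$, or has $t$ points in $W$ and contains $I$. Let $F\in\mathcal F$ have exactly $t+1$ points in $W$. Since $F\cap W$ is not a cover, some member of the second kind meets it in $t-1$ points. So $F$ meets $I$. Again $\mathcal F\subseteq\mathcal H$. In both cases the sizes are equal, so $\mathcal F=\mathcal H$.

**The family $\mathcal H_1$.** By Lemma 2(3), $\beta\ge m-5\ge d+2$. If $i\notin T$ or $j\in T$, then $T$ is a near-kernel of $\mathcal F$ with $|\mathcal B|\le3$, and Proposition 9 applies.

Let $i\in T$ and $j\notin T$. By (8), the sets $T-i+y+z$ with $y\in Y\setminus\{j\}$ and $z\in Z\setminus\{j\}$ all have the same colour. So we may assume that every $T+y+z$ is a cover of $\mathcal F$. Then $T$ is a near-kernel, and every $B\in\mathcal B$ contains $Y$ or $Z$.

Since $\mathcal B$ is intersecting and has no common point, $Y\in\mathcal B$, and every other member is $Z+y$ for some $y\in Y$. So $|\mathcal B|\le d+2\le\beta$, and Proposition 9 applies. ∎
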